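# Curvature-operator bounds and a sharp gap theorem for metrics coupled to trace-free Codazzi tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox studied Riemannian metrics whose curvature is coupled to a trace-free Codazzi tensor of rank $k$. For one sign of the coupling he proved that complete solutions have nonpositive scalar curvature, and for the other he proved a Simons-type inequality. We show that in the first case the Ricci curvature is nonpositive in every rank. We also prove an inequality for the whole curvature operator, by which the scalar curvature controls the Riemann tensor pointwise. In the second case we find the exact constant in Fox's inequality, and we prove a pinching theorem that is sharp in every dimension and rank.

## 1. Introduction

### 1.1. The equations

Let $(M,h)$ be a connected Riemannian manifold of dimension $n\ge3$ with Levi-Civita connection $D$. Its curvature operator $\mathcal R$ on $\Lambda^2TM$ is normalized to be the identity $I$ on the unit sphere. Let $\omega$ be a *trace-free Codazzi tensor* of rank $k\ge2$: both $\omega$ and $D\omega$ are totally symmetric, and $\omega$ is trace-free.

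In an orthonormal frame, let $A_J$ be the symmetric matrix $(\omega_{ijJ})_{i,j}$, where $J\in\{1,\dots,n\}^{k-2}$. Put
$$
m=n+k-2,\qquad \rho=\sum_JA_J^2,\qquad S=\operatorname{tr}\rho=|\omega|^2,\qquad Q(u\wedge v)=-\sum_JA_Ju\wedge A_Jv .
$$
Then $Q$ is an algebraic curvature operator with Ricci contraction $\rho$. It is Fox's Kulkarni–Nomizu square of $\omega$. Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $\rho$. For a symmetric endomorphism $B$, write $\widehat B(u\wedge v)=Bu\wedge v+u\wedge Bv$.

Fox's *coupled projectively flat equation* [F] is $\mathcal R=cQ+aI$, with constants $c$ and $a$. After rescaling, the nontrivial cases of his two main estimates concern
$$
\mathcal R=Q-I \tag{H}
$$
and
$$
\mathcal R=I-Q. \tag{S}
$$
For $k=2$ and $k=3$, equation (H) describes maximal hypersurfaces in anti-de Sitter space and hyperbolic affine spheres, respectively. Equation (S) describes minimal hypersurfaces and minimal Legendrian submanifolds of spheres.

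### 1.2. Previously known results

**Equation (H).** Fox [F, Theorem 5.3] proved that complete solutions have $\mathrm{Scal}\le0$. He asked whether $\mathrm{Ric}\le0$ for $k>3$, perhaps under further hypotheses [F, Remark 5.4]. For $k=3$ this is Calabi's theorem [C2], and for $k=2$ see Moriani–Trebeschi [MT]. Tamburelli [T] recently showed that on a cocompact hyperbolic affine sphere the kernel of $\mathrm{Ric}$ is parallel.

**Equation (S).** Using Hilbert–Schmidt norms, set
$$
\mathcal F(\omega)=|\rho|^2+2(k-1)|Q|^2,\qquad \Lambda_{n,k}=\max_{\omega\ne0}\mathcal F(\omega)/S^2 .
$$
Fox [F, Theorem 5.5] proved $\int_MS(m-\Lambda_{n,k}S)\le0$ for closed solutions. One has $\Lambda_{n,2}=1$, and $\Lambda_{n,3}=3/2$ by Li–Li [LL]. For $k\ge4$ the best bound I know is Fox's,
$$\Lambda_{n,k}\le1+\frac{(2n+1)(k-1)}{n}.$$
He also proved $\mathcal F\ge \frac{m}{n(n-1)}S^2$, with equality exactly when $Q$ is scalar. He found nonzero tensors with scalar $Q$ for $k=3,4$, and left $k>4$ open [F, §5.5].

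To my knowledge, sharp gap theorems for (S) were known only for $k\le3$. For $k=2$ the condition is Simons' $S\le n$ [Si]. For $k=3$, Wu–Yang [WY], using ideas of Lu [L], treated the condition $S+\lambda_2\le n+1$. Luo–Sun–Yin [LSY] recently weakened this condition to $S\le(n-1)(n+2)/n$.

### 1.3. Results

**Theorem A.** *Let $(M,h,\omega)$ be a complete solution of* (H) *with $k\ge2$.*

(a) $\mathrm{Ric}\le0$.

(b) $\widehat{\mathrm{Ric}}+2(k-1)\mathcal R\le0$ *as an operator on $\Lambda^2TM$.*

(c) *At every point,*
$$
-\frac{m}{2(k-1)}|\mathrm{Scal}|\ \le\ \mathcal R\ \le\ \min\Big\{\frac{|\mathrm{Scal}|}{2(k-1)},\ \frac{n-2}{k}\Big\}.
$$

(d) *The universal cover splits as $\mathbb R^d\times M'$ with $0\le d\le n$, where $M'$ has negative definite Ricci tensor and $\omega$ is parallel along $\mathbb R^d$. In particular, if $\mathrm{Scal}$ vanishes at one point, then $h$ is flat and $\omega$ is parallel.*

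*For all $n,k\ge3$ there is a complete solution with equality in* (a) *and* (b).

**Theorem B.** *Let $(M,h,\omega)$ be a closed solution of* (S) *with $k\ge3$. Suppose that everywhere*
$$
S+(k-2)\lambda_2\le n+k-2 .
$$
*Then either $\omega=0$, or equality holds identically and the universal cover is the model $\mathbb R\times\mathbb S^{n-1}$ of Example 2.2. The second case occurs for all $n,k\ge3$. In particular, $S\le2(n+k-2)/k$ implies $\omega=0$.*

**Theorem C.** *Every trace-free symmetric $k$-tensor, $k\ge2$, satisfies*
$$
\mathcal F(\omega)\le S^2+2(k-2)\sum_{i<n}\lambda_i\lambda_{i+1}\le\frac k2S^2 ,
$$
*and $\Lambda_{n,k}=k/2$. For $k\ge3$, equality $\mathcal F=\frac k2S^2$ holds exactly when $\omega$ is supported on a $2$-plane. Moreover, for all $n,k\ge3$ there is a trace-free symmetric $k$-tensor with $Q=I$, so that $\min\mathcal F/S^2=\frac m{n(n-1)}$.*

Theorem A(a) answers Fox's question with no extra hypothesis. Parts (b) and (c) appear to be new even for affine spheres, where they strengthen Calabi's theorem. Theorems B and C are new for $k\ge4$, apart from Fox's quartic example. For $k=3$, Theorem B recovers [WY].

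There are two new ingredients. The first is a Bochner formula for the Gram operator of the map $\alpha\mapsto\alpha\omega$, $\alpha\in\mathfrak{so}(n)$ (Proposition 3.1). The second is a sharp bound for partial Casimir operators on symmetric tensors (Theorem 5.1), whose degree-two case is Lu's lemma [L].

## 2. Algebraic preliminaries

Let $V$ be Euclidean with orthonormal basis $e_1,\dots,e_n$, and put $e_{ij}=e_i\wedge e_j$. On exterior powers, the increasing wedge products of the $e_i$ are orthonormal. Identify $\mathfrak g=\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. Then
$$
\langle\alpha,\beta\rangle=-\tfrac12\operatorname{tr}(\alpha\beta),\qquad \langle\alpha,u\wedge v\rangle=\langle u,\alpha v\rangle .
$$
The Ricci contraction of a curvature operator $\mathcal T$ is the map $u\mapsto\sum_p\mathcal T(u\wedge e_p)e_p$.

Symmetric tensors carry the inner product given by complete contraction, and $\mathfrak g$ acts on them by skew-adjoint derivations. If a symmetric tensor $\phi$ is viewed as the polynomial $\phi(x,\dots,x)$, then $e_{ij}$ acts as $x_i\partial_j-x_j\partial_i$, and trace-free means harmonic. We write $\omega_u=\iota_u\omega$ and $\omega_i=\omega_{e_i}$.

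For $\phi\in\mathrm{Sym}^lV$ and a multi-index $K$ of length $l-1$, let $\phi_K\in V$ be the vector $(\phi_{iK})_i$. For $\phi,\psi\in\mathrm{Sym}^lV$,
$$
\langle\phi,\alpha\psi\rangle=l\sum_K\langle\phi_K,\alpha(\psi_K)\rangle=l\Big\langle\alpha,\sum_K\phi_K\wedge\psi_K\Big\rangle. \tag{2.1}
$$
From the definitions and (2.1),
$$
\rho_{ij}=\langle\omega_i,\omega_j\rangle,\qquad \langle\omega_j,\alpha(\omega_i)\rangle=(k-1)\langle\alpha,Qe_{ij}\rangle. \tag{2.2}
$$

In matrix form, $Q\alpha=-\sum_JA_J\alpha A_J$ and $\widehat\rho\,\alpha=\rho\alpha+\alpha\rho$. Separating the terms in which $\alpha$ and $\beta$ act on the same slot from the others gives
$$
\langle\alpha\omega,\beta\omega\rangle=-k\operatorname{tr}(\rho\alpha\beta)+k(k-1)\sum_J\operatorname{tr}(\alpha A_J\beta A_J).
$$
That is,
$$
\langle\alpha\omega,\beta\omega\rangle=k\langle N\alpha,\beta\rangle,\qquad N:=\widehat\rho+2(k-1)Q. \tag{2.3}
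$$
In particular $N\ge0$. Also $\langle(\widehat\rho-2Q)\alpha,\alpha\rangle=\sum_J|\alpha A_J+A_J\alpha|^2\ge0$, with the norm of $\mathfrak g$ on the right. Hence
$$
2kQ\le N. \tag{2.4}
$$

For any tensor $\phi$, put $L(\alpha,\beta)=\langle\alpha\phi,\beta\phi\rangle$. Then
$$
2\langle\alpha\phi,\beta\gamma\phi\rangle=L([\alpha,\beta],\gamma)+L(\beta,[\alpha,\gamma])+L([\beta,\gamma],\alpha). \tag{2.5}
$$
Indeed, skew-adjointness gives $\langle\phi,\alpha\beta\gamma\phi\rangle=-\langle\phi,\gamma\beta\alpha\phi\rangle$, and $\alpha\beta\gamma-\gamma\beta\alpha=[\alpha,\beta]\gamma+\beta[\alpha,\gamma]+[\beta,\gamma]\alpha$.

**Example 2.1 (planar tensors).** Let $\omega$ be trace-free and supported on $\operatorname{span}(e_1,e_2)$, for instance $\operatorname{Re}(x_1+ix_2)^k$. Then $Q$ is supported on $e_{12}$. Its Ricci contraction is $\rho$, so $Qe_{12}=\frac S2e_{12}$ and $\lambda_1=\lambda_2=\frac S2$. Hence $\mathcal F=\frac k2S^2$.

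Let $V_0=\mathbb Re\oplus E\subset V$ be an orthogonal sum, with $|e|=1$ and $E\ne0$. The $O(E)$-invariant trace-free tensors in $\mathrm{Sym}^kV_0$ form a line. We call them *zonal on $V_0$, with axis $e$*.

**Example 2.2 (the model).** Let $\omega\neq0$ be zonal on $V=\mathbb Re\oplus E$, scaled so that $\rho e=(n-1)e$. By invariance, $Q$ acts by scalars $q_1$ on $e\wedge E$ and $q_2$ on $\Lambda^2E$, and $\rho$ acts by a scalar $\lambda$ on $E$.

The Ricci contraction gives $q_1=1$ and $\lambda=1+(n-2)q_2$. Since $\Lambda^2E$ annihilates $\omega$, (2.3) gives $\lambda+(k-1)q_2=0$. Therefore
$$
q_2=-\frac1{m-1},\qquad\lambda_1=n-1,\qquad\lambda_2=\dots=\lambda_n=\frac{k-1}{m-1},\qquad S+(k-2)\lambda_2=m .
$$
So $I-Q$ is the curvature operator of $\mathbb R\times\mathbb S^{n-1}$, where the sphere has curvature $m/(m-1)$. The tensor $\omega$ is holonomy invariant, so it extends to a parallel tensor. This gives a solution of (S), which descends to $\mathbb S^1\times\mathbb S^{n-1}$.

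## 3. Two Bochner formulas

Let $\Delta=\operatorname{tr}D^2$ and $\mathcal P=\widehat{\mathrm{Ric}}+2(k-1)\mathcal R$.

**Proposition 3.1.** *Let $\omega$ be a trace-free Codazzi tensor on any Riemannian manifold. Let $v\in T_xM$, $\alpha\in\Lambda^2T_xM$ and $T=\operatorname{ad}_\alpha$. Then*
$$
\tfrac12\langle(\Delta\rho)v,v\rangle=|D_v\omega|^2+\langle\mathrm{Ric}\,v,\rho v\rangle+(k-1)\sum_p\langle\mathcal R(v\wedge e_p),Q(v\wedge e_p)\rangle, \tag{3.1}
$$
$$
\tfrac12\langle(\Delta N)\alpha,\alpha\rangle=\tfrac1k\sum_p|\alpha D_p\omega|^2+\tfrac12\langle N\alpha,\mathcal P\alpha\rangle+\tfrac14\big\langle[T,N],[T,\mathcal R]\big\rangle. \tag{3.2}
$$

*Proof.* Put $R_{ij}=\mathcal Re_{ij}\in\mathfrak g$ and $Z_{ij}=R_{ij}\omega=D^2_{ij}\omega-D^2_{ji}\omega$. The tensor $(D^2_{ij}\omega)_p$ is symmetric and trace-free in $j,p$. Hence
$$
(\Delta\omega)_i=\sum_p(Z_{pi})_p,\qquad (Z_{ij})_p+(Z_{jp})_i+(Z_{pi})_j=0. \tag{3.3}
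$$
Since $(\beta\omega)_u=\beta(\omega_u)-\omega_{\beta u}$, the first identity reads
$$
(\Delta\omega)_i=\omega_{\mathrm{Ric}\,e_i}+\sum_pR_{pi}(\omega_p).
$$
Pair this with $\omega_i$ and use (2.2). Together with $\sum_p|(D_p\omega)_i|^2=|D_i\omega|^2$, this proves (3.1) for $v=e_i$, and hence for all $v$.

For (3.2), regard the tensors as polynomials. Then (3.3) says
$$
\partial_i(\Delta\omega)=\sum_p\partial_pZ_{pi},\qquad\partial_pZ_{ij}+\partial_iZ_{jp}+\partial_jZ_{pi}=0 .
$$
The first identity gives
$$e_{ij}\Delta\omega=\sum_p(x_i\partial_pZ_{pj}-x_j\partial_pZ_{pi}).$$
Multiplying the second by $x_p$ and summing gives
$$0=kZ_{ij}+\sum_p(-x_p\partial_iZ_{pj}+x_p\partial_jZ_{pi}).$$
Adding these, we obtain
$$
e_{ij}\Delta\omega=kZ_{ij}+\sum_p(e_{ip}Z_{pj}-e_{jp}Z_{pi}).
$$
For distinct $i,j,p$ we have $[e_{ij},e_{ip}]=e_{pj}$ and $[e_{ij},e_{jp}]=-e_{pi}$. So, by linearity,
$$
\alpha\,\Delta\omega=k(\mathcal R\alpha)\omega+\sum_\beta\beta\,(\mathcal RT\beta)\,\omega, \tag{3.4}
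$$
where $\beta$ runs over an orthonormal basis of $\mathfrak g$.

Pair (3.4) with $\alpha\omega$ and apply (2.3) and (2.5). Since $T$ is skew,
$$
\tfrac1k\langle\alpha\omega,\alpha\Delta\omega\rangle=k\langle N\alpha,\mathcal R\alpha\rangle+\tfrac12\operatorname{tr}(NT\mathcal RT-TN\mathcal RT)+\tfrac12\Big\langle N\alpha,\sum_\beta[\beta,\mathcal RT\beta]\Big\rangle .
$$
Because $N$ and $\mathcal R$ are symmetric, the middle term equals $\frac14\operatorname{tr}([T,N][T,\mathcal R])$.

For $\alpha=e_{ij}$, the sum in the last term is
$$
\begin{aligned}
\sum_p\big([e_{ip},R_{pj}]-[e_{jp},R_{pi}]\big)
&=\widehat{\mathrm{Ric}}\,e_{ij}+\sum_p(R_{jp}e_i+R_{pi}e_j)\wedge e_p\\
&=\widehat{\mathrm{Ric}}\,e_{ij}-\sum_pR_{ij}e_p\wedge e_p=(\widehat{\mathrm{Ric}}-2\mathcal R)e_{ij},
\end{aligned}
$$
by the first Bianchi identity. Thus the first and last terms add up to $\frac12\langle N\alpha,\mathcal P\alpha\rangle$. Formula (3.2) now follows by differentiating (2.3) twice. ∎

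## 4. Proof of Theorem A

We use the following theorem of Cheng and Yau [CY], in the form stated in [F, §5.6]. Let $M$ be complete with Ricci curvature bounded below. If $u\ge0$ is $C^2$ and $\Delta u\ge b_1u^{1+\sigma}-b_0u$, with constants $b_1,\sigma>0$ and $b_0\ge0$, then $u\le(b_0/b_1)^{1/\sigma}$.

**Lemma 4.1.** *On such a manifold, let $B\ge0$ be a smooth symmetric endomorphism of a tensor bundle. Let $b>0$ and $t\ge0$ be constants. Suppose that $\langle(\Delta B)\xi,\xi\rangle\ge b\nu(\nu-t)$ for every unit eigenvector $\xi$ of $B$, where $\nu$ is its eigenvalue. Then $B\le t$.*

*Proof.* Let $r$ be the rank of the bundle, and let $u=\operatorname{tr}B^q$ for an integer $q\ge2$. Each term $\operatorname{tr}(B^s(D_iB)B^{q-2-s}D_iB)$ in $\Delta u$ is nonnegative. By the hypothesis and the power mean inequality,
$$
\Delta u\ge q\operatorname{tr}(B^{q-1}\Delta B)\ge qb\,(\operatorname{tr}B^{q+1}-tu)\ge qb\,(r^{-1/q}u^{1+1/q}-tu).
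$$
So $u\le rt^q$, and hence $B\le r^{1/q}t$. Let $q\to\infty$. ∎

Under (H) we have
$$\mathrm{Ric}=\rho-(n-1)\ge-(n-1),\qquad \mathcal P=N-2m,$$
so the lemma is available.

**(a)** Let $v$ be a unit eigenvector of $\rho$ with eigenvalue $\lambda$. We have $\sum_p\langle Q(v\wedge e_p),v\wedge e_p\rangle=\lambda$ and $\sum_p|v\wedge e_p|^2=n-1$. By Cauchy–Schwarz, $\sum_p|Q(v\wedge e_p)|^2\ge\lambda^2/(n-1)$. So (3.1) gives
$$
\tfrac12\langle(\Delta\rho)v,v\rangle\ge\lambda\big(\lambda-(n-1)\big)+(k-1)\Big(\frac{\lambda^2}{n-1}-\lambda\Big)=\frac m{n-1}\lambda\big(\lambda-(n-1)\big).
$$
By Lemma 4.1, $\rho\le n-1$. This is Calabi's argument, with (3.1) replacing his identities for cubic forms.

**(b)** We have $[T,\mathcal R]=[T,Q]$. By equivariance, this is a curvature operator with Ricci contraction $[\alpha,\rho]$, and $[T,\widehat\rho\,]=\widehat{[\alpha,\rho]}$. For any curvature operator $\mathcal T$, diagonalizing $B$ shows that $\langle\widehat B,\mathcal T\rangle=\langle B,\mathrm{Ric}(\mathcal T)\rangle$. Therefore
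$$
\big\langle[T,N],[T,\mathcal R]\big\rangle=|[\alpha,\rho]|^2+2(k-1)|[T,Q]|^2\ge0 .
$$
If $\alpha$ is a unit eigenvector of $N$ with eigenvalue $\nu$, then (3.2) gives $\langle(\Delta N)\alpha,\alpha\rangle\ge\nu(\nu-2m)$. Since $N\ge0$, Lemma 4.1 yields $N\le2m$. Thus $\mathcal P\le0$.

**(c)** We have $\operatorname{tr}\mathcal P=m\,\mathrm{Scal}$. So (a) and (b) give
$$\mathrm{Scal}\le\widehat{\mathrm{Ric}}\le0,\qquad m\,\mathrm{Scal}\le\mathcal P\le0.$$
Hence $2(k-1)\mathcal R=\mathcal P-\widehat{\mathrm{Ric}}$ lies between $m\,\mathrm{Scal}$ and $-\mathrm{Scal}$. By (2.4), $2kQ\le N\le2m$, so $\mathcal R=Q-I\le(n-2)/k$.

**(d)** We follow Hamilton's strong maximum principle argument [H], which is used for $k=3$ in [T]. Put $B=-\mathrm{Ric}\ge0$. Substituting $Q=\mathcal R+I$ in (3.1) gives
$$
\tfrac12\langle(\Delta B)v,v\rangle=m\langle Bv,v\rangle-|Bv|^2-|D_v\omega|^2-(k-1)\sum_p|\mathcal R(v\wedge e_p)|^2 . \tag{4.1}
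$$
Let $f_j$ be the sum of the $j$ smallest eigenvalues of $B$. At any point, extend corresponding orthonormal eigenvectors by radial parallel transport. The trace of $B$ on their span is a smooth upper barrier for $f_j$. By (4.1), $\Delta f_j\le2mf_j$ in the barrier sense.

By the strong maximum principle [C1], each $f_j$ vanishes everywhere or nowhere. So $\ker B$ is a smooth subbundle.

For a local section $v$ of $\ker B$, differentiating $Bv=0$ twice gives
$$\langle(\Delta B)v,v\rangle=2\sum_p\langle BD_pv,D_pv\rangle\ge0.$$
Comparing with (4.1), we get $D_pv\in\ker B$, $D_v\omega=0$ and $\mathcal R(v\wedge\cdot)=0$. De Rham's theorem now gives (d).

Finally, let $k\ge3$. The tensor with $Q=I$ constructed in §6, extended as a constant tensor on flat $\mathbb R^n$, solves (H) with equality in (a) and (b). ∎

Part (b) is not an algebraic consequence of (a). A planar tensor with $S=2(n-1)$ has $\rho\le n-1$, but $N$ has the eigenvalue $2k(n-1)>2m$.

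## 5. A sharp bound for partial Casimir operators

**Theorem 5.1.** *Let $l\ge1$ and $0\ne\phi\in\mathrm{Sym}^lV$. Let $\alpha_1,\dots,\alpha_r$ be an orthonormal basis of a subspace $U\subset\mathfrak g$, with $r\ge1$. Then*
$$
\sum_{s=1}^r|\alpha_s\phi|^2\le l(l+r-1)|\phi|^2 .
$$
*If equality holds, then $U=e\wedge E$ for a unit vector $e$ and an $r$-dimensional subspace $E\perp e$. Moreover $\phi\in\mathrm{Sym}^l(\mathbb Re\oplus E)$, and $\Lambda^2E$ annihilates $\phi$.*

*Proof.* We use two identities, valid for $\alpha,\beta\in\mathfrak g$ and $u,v\in V$:
$$
\langle\alpha\wedge u,\beta\wedge v\rangle=\langle\alpha,\beta\rangle\langle u,v\rangle-\langle\alpha v,\beta u\rangle, \tag{5.1}
$$
$$
|[\alpha,\beta]|^2=|\alpha|^2|\beta|^2-\langle\alpha,\beta\rangle^2+\langle\alpha\wedge\alpha,\beta\wedge\beta\rangle-|\alpha\wedge\beta|^2. \tag{5.2}
$$
The first follows from $\iota_v(u\wedge\alpha)=\langle u,v\rangle\alpha-u\wedge\iota_v\alpha$. For the second, expanding the six terms of a wedge product of two $2$-forms gives
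$$
\langle\alpha\wedge\beta,\gamma\wedge\delta\rangle=\langle\alpha,\gamma\rangle\langle\beta,\delta\rangle+\langle\alpha,\delta\rangle\langle\beta,\gamma\rangle-\operatorname{tr}(\alpha\gamma\beta\delta).
$$
Combine this with $|[\alpha,\beta]|^2=\operatorname{tr}(\alpha^2\beta^2)-\operatorname{tr}(\alpha\beta\alpha\beta)$.

*Step 1: reduction.* Let $|\phi|=1$ and $L(\alpha,\beta)=\langle\alpha\phi,\beta\phi\rangle$. We may assume that $U$ maximizes $\theta=\operatorname{tr}(L|_U)$ among $r$-dimensional subspaces. Then $U$ is $L$-invariant, so we may take the $\alpha_s$ to be eigenvectors of $L$, with eigenvalues $L_s$.

Deleting an $\alpha_s$ with $L_s<l$ lowers the right side of the claimed inequality by $l$, and the left side by less. The inequality is trivial for the empty family. So we may assume that $L_s\ge l$ for all $s$.

*Step 2: an identity.* Put $\psi_s=\alpha_s\phi$. For each multi-index $K$ of length $l-1$, define
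$$
Y_K=\sum_s\alpha_s(\psi_{sK})\in V,\qquad G_K=\sum_s\alpha_s\wedge\psi_{sK}\in\Lambda^3V .
$$
Write $|Y|^2=\sum_K|Y_K|^2$ and $|G|^2=\sum_K|G_K|^2$. By (2.1),
$$l\sum_K\langle\phi_K,Y_K\rangle=\sum_s\langle\phi,\alpha_s\psi_s\rangle=-\theta.$$
Hence
$$
\theta^2\le l^2|Y|^2. \tag{5.3}
$$
By (5.1) and (2.1),
$$
|Y|^2+|G|^2=\theta+\sum_{s,t,K}\langle\psi_{sK},[\alpha_t,\alpha_s]\psi_{tK}\rangle=\theta+\frac1l\sum_{s,t}\langle\alpha_s\phi,[\alpha_t,\alpha_s]\alpha_t\phi\rangle .
$$
Put $\gamma=[\alpha_t,\alpha_s]$. Since $\alpha_s$ and $\alpha_t$ are eigenvectors of $L$, (2.5) gives
$$
2\langle\alpha_s\phi,\gamma\alpha_t\phi\rangle=(L_s+L_t)|\gamma|^2-|\gamma\phi|^2 .
$$
With $C=\sum_{s,t}|[\alpha_s,\alpha_t]\phi|^2$, we conclude that
$$
l|Y|^2+l|G|^2=l\theta+\sum_{s,t}L_s|[\alpha_s,\alpha_t]|^2-\tfrac12C. \tag{5.4}
$$

*Step 3: the commutator term.* Put
$$\Omega=\sum_s\alpha_s\wedge\alpha_s,\qquad W=\sum_{s,t}|\alpha_s\wedge\alpha_t|^2.$$
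By (5.2) and $L_s\ge l$,
$$
\sum_{s,t}L_s|[\alpha_s,\alpha_t]|^2\le(r-1)\theta+\Big\langle\sum_sL_s\,\alpha_s\wedge\alpha_s,\Omega\Big\rangle-lW. \tag{5.5}
$$

We claim that $|\iota_v\Omega|^2\le3W|v|^2$ for every $v\in V$. Both $\Omega$ and $W$ are independent of the orthonormal basis of $U$. Choose such a basis $\beta_s$ for which the vectors $\iota_v\beta_s$ are mutually orthogonal. The nonzero $3$-vectors $\iota_v(\beta_s\wedge\beta_s)=2\,\iota_v\beta_s\wedge\beta_s$ are then divisible by distinct members of an orthonormal basis of $V$. Each basis $3$-vector therefore occurs in at most three of them. So
$$
|\iota_v\Omega|^2\le3\sum_s|\iota_v(\beta_s\wedge\beta_s)|^2\le3W|v|^2,
$$
as claimed.

By (2.1), the eigenvector equation for $\alpha_s$ reads $L_s\alpha_s=l\sum_K\psi_{sK}\wedge\phi_K$. Hence $\sum_sL_s\,\alpha_s\wedge\alpha_s=l\sum_KG_K\wedge\phi_K$. Using the claim and $\sum_K|\phi_K|^2=1$, we get
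$$
\Big\langle\sum_sL_s\,\alpha_s\wedge\alpha_s,\Omega\Big\rangle\le l\sum_K\Big(|G_K|^2+\tfrac14|\iota_{\phi_K}\Omega|^2\Big)\le l|G|^2+\tfrac34lW. \tag{5.6}
$$
Combining (5.3)–(5.6) gives
$$
\frac{\theta^2}l\le l|Y|^2\le(l+r-1)\theta-\frac l4W-\frac12C .
$$
Thus $\theta\le l(l+r-1)$.

*Step 4: equality.* If equality holds, then $U$ is a maximizer and nothing is deleted in Step 1. So $W=C=0$ and $Y_K=-(\theta/l)\phi_K$.

Since $W=0$, the $\alpha_s$ are decomposable and their planes meet pairwise in lines. Such planes either share a line or lie in a common $3$-space. So either $U=e\wedge E$, or $U$ is $\Lambda^2$ of a $3$-space.

Since $C=0$, $[U,U]$ annihilates $\phi$. This excludes the second case, in which $[U,U]=U$. In the first case $[U,U]=\Lambda^2E$. Finally, every $Y_K$ lies in $\mathbb Re\oplus E$, and hence so does every $\phi_K$. ∎

The next step, summation by parts, follows Lu [L].

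**Proposition 5.2.** *Let $\omega\in\mathrm{Sym}^kV$ be trace-free, and choose the basis so that $\rho e_i=\lambda_ie_i$. For each $i<n$,*
$$
(k-1)\sum_{j>i}|Qe_{ij}|^2\le\lambda_i\Big(\sum_{j>i}\lambda_j+(k-2)\lambda_{i+1}\Big). \tag{5.7}
$$
*If $k\ge3$, $\omega\ne0$, and equality holds for $i=1$, then $\omega$ is zonal on some subspace $V_0\subset V$.*

*Proof.* Let $l=k-1$, $d=\operatorname{rank}\rho$ and $\lambda_{n+1}=0$. Both sides vanish if $i\ge d$, so assume $i<d$. The tensors $u_j=\omega_j/\sqrt{\lambda_j}$, for $j\le d$, are orthonormal.

Define $\Phi:\mathfrak g\to\mathrm{Sym}^lV$ by $\Phi\alpha=\alpha(\omega_i)$. By (2.2), $\Phi^*\omega_j=l\,Qe_{ij}$. The operators $\Phi\Phi^*$ and $\Phi^*\Phi$ have the same nonzero eigenvalues. So Theorem 5.1 gives
$$
\Sigma_r:=\sum_{j=i+1}^{i+r}|\Phi^*u_j|^2\le l(l+r-1)\lambda_i\qquad(1\le r\le d-i).
$$
Consequently
$$
l^2\sum_{j>i}|Qe_{ij}|^2=\sum_{r=1}^{d-i}(\lambda_{i+r}-\lambda_{i+r+1})\Sigma_r\le l\lambda_i\Big(\sum_{j>i}\lambda_j+(l-1)\lambda_{i+1}\Big),
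$$
which is (5.7).

Now suppose that $k\ge3$, $\omega\neq0$, and equality holds for $i=1$. Since $\omega$ is trace-free, $r:=d-1\ge1$. The coefficient $\lambda_d$ of $\Sigma_r$ is positive, so $\Sigma_r=l(l+r-1)\lambda_1$.

Thus $\mathcal U=\operatorname{span}(\omega_2,\dots,\omega_d)$ maximizes the trace of $\Phi\Phi^*$ among $r$-dimensional subspaces, and is therefore invariant. The operator $\Phi\Phi^*$ is injective on $\mathcal U$, since otherwise $r-1$ of its eigenvalues would have sum larger than Theorem 5.1 allows. So $U=\Phi^*\mathcal U$ has dimension $r$, satisfies $\Phi U=\mathcal U$, and gives equality in Theorem 5.1 for $\phi=\omega_1$.

Hence $U=e\wedge E$. The tensor $\omega_1$ is $SO(E)$-invariant and supported on $V_0=\mathbb Re\oplus E$, and $\omega_j\in U\omega_1$ for $j\ge2$. It follows that $\omega$ is supported on $V_0$.

If $\dim E=1$, then $\omega$ is a planar harmonic polynomial, which is zonal about a suitable axis.

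Let $\dim E\ge2$, and use coordinates $(t,y)\in\mathbb R\oplus E$. By the above, every first derivative of $\omega$ lies in
$$
\mathcal X=\Big\{f(t,|y|^2)+\sum_py_p\,g_p(t,|y|^2):\ f,g_p\text{ polynomials}\Big\}.
$$
The degree $k$ harmonic polynomials on $V_0$ with this property form an $O(E)$-submodule $\mathcal Y$.

By the classical branching rule, the degree $k$ harmonic polynomials on $V_0$ are the direct sum, over $0\le j\le k$, of the pairwise inequivalent irreducible modules
$$
\{H(y)f_j(t,|y|^2): H\text{ harmonic and homogeneous of degree }j\},\qquad f_j=t^{k-j}+\cdots .
$$
No summand with $j\ge1$ lies in $\mathcal Y$:

- For $2\le j<k$ and $H\neq0$, the derivative $H\,\partial_tf_j$ is not in $\mathcal X$.
- For $j=k$, some derivative of $H\ne0$ is a nonzero harmonic polynomial in $y$ of degree $k-1\ge2$.
- For $j=1$, $f_1$ depends on $|y|^2$, because $y_1t^{k-1}$ is not harmonic. So $\partial_{y_2}(y_1f_1)=y_1y_2\,g(t,|y|^2)$ with $g\neq0$, and this is not in $\mathcal X$.

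Therefore $\omega$ lies in the summand $j=0$, so it is zonal on $V_0$. ∎

## 6. Proof of Theorem C

We have $|Q|^2=\sum_{i<j}|Qe_{ij}|^2$. Summing (5.7) over $i$ gives
$$
\mathcal F\le\sum_i\lambda_i^2+2\sum_{i<j}\lambda_i\lambda_j+2(k-2)\sum_{i<n}\lambda_i\lambda_{i+1}=S^2+2(k-2)\sum_{i<n}\lambda_i\lambda_{i+1}.
$$
Moreover,
$$\sum_{i<n}\lambda_i\lambda_{i+1}\le\lambda_1(S-\lambda_1)\le S^2/4.$$
Equality in both steps forces $\lambda_1=S/2$ and $(\lambda_1-\lambda_2)\lambda_3=0$. Then $\lambda_3=0$, so $\omega$ is planar. Together with Example 2.1, this proves the assertions about the maximum.

To find tensors with $Q=I$, we use the simplex symmetry present in Fox's cubic and quartic examples. Let the symmetric group $\mathfrak S_{n+1}$ act on $V=\{x\in\mathbb R^{n+1}:\sum x_i=0\}$. The module $\Lambda^2V$ is irreducible [FH, Proposition 3.12]. So $Q$ is scalar for every invariant trace-free $\omega$. If $\omega\neq0$, the scalar is positive because $\operatorname{tr}Q=S/2$, and rescaling gives $Q=I$.

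The ring of invariants is a polynomial ring with generators of degrees $2,\dots,n+1$. Every homogeneous polynomial is uniquely a harmonic one plus a multiple of $|x|^2$. So the invariant harmonic polynomials have Hilbert series
$$\prod_{j=3}^{n+1}(1-t^j)^{-1}.$$
For $n,k\ge3$, the coefficient of $t^k$ is positive except when $(n,k)=(3,5)$.

In that case let $\omega^0\neq0$ be zonal on $\mathbb R^3$ with axis $e_3$, and put
$$
\omega^s=(1-s)\,\omega^0+s\operatorname{Re}(x_1+ix_2)^5\ne0,\qquad 0\le s\le1 .
$$
This tensor is invariant under rotation by $2\pi/5$ about $e_3$, so $\rho=\operatorname{diag}(u,u,v)$. By Examples 2.2 and 2.1, $v>u$ at $s=0$ and $v<u$ at $s=1$. So $\rho$ is scalar for some $s$. In dimension three a curvature operator is determined by its Ricci contraction, so $Q$ is scalar too.

Finally, $|\rho|^2\ge S^2/n$ and $|Q|^2\ge(S/2)^2/\binom n2$, with equality when $Q$ is scalar. This gives $\min\mathcal F/S^2=\frac m{n(n-1)}$. ∎

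## 7. Proof of Theorem B

At a point $x$, choose a basis with $\rho e_i=\lambda_ie_i$. By (3.1), (S) and (5.7),
$$
\begin{aligned}
\tfrac12\langle(\Delta\rho)e_1,e_1\rangle&=|D_1\omega|^2+m\lambda_1-\lambda_1^2-(k-1)\sum_{j>1}|Qe_{1j}|^2\\
&\ge|D_1\omega|^2+\lambda_1\big(m-S-(k-2)\lambda_2\big)\ \ge\ 0 .
\end{aligned}\tag{7.1}
$$
Extend $e_1$ by radial parallel transport. Then $\langle\rho e_1,e_1\rangle$ is a smooth lower barrier for $\lambda_1$ at $x$, with Laplacian $\langle(\Delta\rho)e_1,e_1\rangle$ there. So $\lambda_1$ is subharmonic in the barrier sense. Since $M$ is closed, $\lambda_1$ is constant by [C1].

Assume $\omega\not\equiv0$, so that $\lambda_1>0$. Each barrier now has a maximum at its base point, so equality holds throughout (7.1) at every point. Thus $S+(k-2)\lambda_2=m$ and $D_1\omega=0$. By Proposition 5.2, $\omega$ is zonal at each point on some subspace $V_0=\mathbb Re\oplus E$.

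Next we show that $\omega$ is parallel. Euler's identity and harmonicity give $\sum_p(e_{pi}\omega)_p=m\omega_i$. So (3.3) yields
$$
(m\omega-\Delta\omega)_i=\sum_p\big((Qe_{pi})\omega\big)_p .
$$
The tensor $m\omega-\Delta\omega$ is symmetric and trace-free. By this formula it is $O(E)$-invariant and supported on $V_0$. Hence $\Delta\omega=\tau\omega$ at each point, for some number $\tau$. But
$$
\tau\lambda_1=\langle(\Delta\omega)_1,\omega_1\rangle=\tfrac12\langle(\Delta\rho)e_1,e_1\rangle-|D_1\omega|^2=0 .
$$
So $\Delta\omega=0$ on the closed manifold $M$, and therefore $D\omega=0$.

It follows that the image of $\mathcal R$ annihilates $\omega$. If there were a vector $0\ne u\perp V_0$, then $\mathcal R(u\wedge e_1)=u\wedge e_1$, whereas $(u\wedge e_1)\omega=\langle u,x\rangle\,\partial_1\omega\ne0$ as a polynomial. Hence $V_0$ is the whole tangent space.

The annihilator of $\omega$ in $\mathfrak g$ is $O(E)$-invariant and contains $\Lambda^2E$. It is not all of $\mathfrak g$, because a nonzero harmonic polynomial of degree $k$ is not radial. So it equals $\Lambda^2E$. Consequently the distribution $E$ is parallel, $\mathcal R$ vanishes on $e\wedge E$, and $\rho e=(n-1)e$.

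The computation in Example 2.2 and de Rham's theorem now identify the universal cover with the model. That example also shows that this case occurs for all $n,k\ge3$.

Finally, $\lambda_2\le S/2$, so $S\le2m/k$ implies the pinching hypothesis. The model has $\lambda_2<S/2$, and hence $S>2m/k$. So $S\le2m/k$ forces $\omega=0$. ∎

**Remark.** For $k\ge4$, I have not determined the optimal threshold for a pinching condition on $S$ alone. By Theorem B and Example 2.2, it lies between $2(n+k-2)/k$ and $(n-1)(n+2k-4)/(n+k-3)$. The upper value is the correct one for $k=2$ [Si] and $k=3$ [LSY].
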